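\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,pifont}

\newcommand\RR{\mathbb{R}}
\newcommand\sphere[1]{\mathbb{S}^{#1}}
\newcommand\dx[1]{\,\mathrm{d}#1}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\stepone{\ding{172}}
\newcommand\steptwo{\ding{173}}
\newcommand\stepthree{\ding{174}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\diver{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Kantorovich potentials, and a short proof\\
of the localisation of Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

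\begin{abstract}
A theorem of Tolsa and Peyre says that, if $\phi$ is a suitable bump function and
$\mu$ has a density bounded above and below on its support, then the $W_2$ distance
between $\phi\cdot\mu$ and $\phi\cdot\nu$, once their masses are equalised, is at
most a constant times $W_2(\mu,\nu)$. In this article I give a short proof of this
theorem under Peyre's hypotheses. It consists in integrating the Kantorovich
potentials of the localised measures against a transport plan between the original
ones. The weighted Poincar\'e inequality needed to conclude is obtained by projecting
a sphere and integrating once by parts. The resulting constant is smaller than
Peyre's.
\end{abstract}

\section*{Foreword}

There are two sections. \S~\ref{sec:potentials} recalls the textbook facts on
Kantorovich potentials that will be used. \S~\ref{sec:localisation} presents the
localisation problem and the earlier work on it, then states and proves the theorem.

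\section{$W_2$ distance and Kantorovich potentials}\label{sec:potentials}

\subsection{Introduction}

Throughout the article, measures are positive Borel measures on $\RR^n$, $n\geq1$,
and $\lambda$ is the Lebesgue measure. Our notation is as follows:
\begin{itemize}
\item $\norm{\mu}_1$ is the total mass of $\mu$, and $\phi\cdot\mu$ is the measure
with density $\phi$ with respect to $\mu$;
\item A \emph{plan} from $\mu$ to $\nu$ is a measure $\gamma$ on $\RR^n\times\RR^n$
with marginals $\mu$ and $\nu$. Its \emph{cost} is
$\int\abs{x-y}^2\dx{\gamma}(x,y)$, and $W_2(\mu,\nu)^2$ is the infimum of the costs
of all such plans.
\end{itemize}

The only result we take from transport theory is \emph{Kantorovich duality} on a
compact set (see \cite[chap.~1]{Santambrogio} or \cite[Theorem~5.10]{Villani}): if
$\alpha,\beta$ are measures of the same finite nonzero mass on a compact set
$K\subset\RR^n$, then there exist a plan of minimal cost from $\alpha$ to $\beta$,
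and Lipschitz functions $f,g\colon K\to\RR$, called \emph{potentials}, such that
\begin{equation}\label{eqn:duality}
g(y)-f(x)\leq\abs{x-y}^2\quad\forall x,y\in K,\qquad
\int g\dx{\beta}-\int f\dx{\alpha}=W_2(\alpha,\beta)^2.
\end{equation}

\subsection{Controlling the potentials}

The next statement is classical; point~(c) goes back to Brenier \cite{Brenier}.

\begin{proposition}\label{pro:potentials}
Let $\alpha,\beta$ be measures of the same finite nonzero mass on the open unit ball
$B$, with $\alpha\ll\lambda$. Then there are Lipschitz functions $f,g$ on $\bar B$
such that:
\begin{enumerate}
\item[(a)] $g(y)\leq f(x)+\abs{x-y}^2$ and $g(y)\leq4$ for all $x,y\in\bar B$;
\item[(b)] $\int f\dx{\alpha}=0$ and $\int g\dx{\beta}=W_2(\alpha,\beta)^2$;
\item[(c)] $\norm{\nabla f}_{L^2(\alpha)}=2\,W_2(\alpha,\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $f,g$ as in \eqref{eqn:duality} with $K=\bar B$, and add the same constant to
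both so that $\int f\dx{\alpha}=0$. This gives (b), and also (a), since $f\leq0$ at
some point. The nonnegative function $f(x)+\abs{x-y}^2-g(y)$ has integral zero
against an optimal plan. So, for almost every pair $(x,y)$ under that plan, the point
$x$ minimises $f+\abs{\,\cdot-y}^2$ on $\bar B$. By Rademacher's theorem,
$\alpha$-almost every $x$ is an interior point where $f$ is differentiable. Hence
$\nabla f(x)=2(y-x)$ for almost every pair, which yields (c).
\end{proof}

\section{Application to the localisation theorem}\label{sec:localisation}

\subsection{Introduction}

If $\mu$ and $\nu$ are close for $W_2$, do they stay close after multiplication by a
bump function $\phi$? Tolsa \cite[Theorem~1.1]{Tolsa} met this question while
studying uniform rectifiability, and answered it for radial $\phi$ by a multi-scale
argument. Peyre \cite{Peyre} weakened the hypotheses, made the constant explicit and
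gave a much shorter proof, the simplest that I know of. He moves $\phi\cdot\nu$ onto
a multiple of $\phi\cdot\mu$ in three stages. The last stage is estimated through a
comparison between $W_2$ and the $\dot H^{-1}$ norm, derived from the
Benamou--Brenier formula, with a separate argument when the mass involved is small.
This leaves a weighted Poincar\'e inequality on the ball, which he proves by
expanding in spherical harmonics and establishing two radial inequalities.

Here we build no transport between the localised measures. We bound the dual
expression \eqref{eqn:duality} instead, where centring $f$ removes the factor that
equalises the masses. The three stages and the $\dot H^{-1}$ comparison are then
replaced by one pointwise inequality, and small masses need no separate case. The
Poincar\'e inequality is proved without separating variables.

Several ideas are borrowed. Both earlier proofs use the quadratic decay of $\phi$ to
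pay for the mass crossing the boundary. From \cite{Peyre} come the reduction to a
Poincar\'e inequality weighted by the squared distance to the boundary, and the
observation that $\phi\cdot\nu$ can be small only if $W_2(\mu,\nu)$ is large. For
other uses of duality to bound $W_2$ under a Poincar\'e inequality, see \cite{Liu}
and the references there. The classical devices entering the proof of the lemma are
credited in \S~\ref{sec:lemma}.

\subsection{Statement of the theorem}

\begin{theorem}\label{thm:localisation}
Let $\mu,\nu$ be measures on $\RR^n$ of equal total mass, let $B$ be a ball, and put
$d(x):=\dist(x,\RR^n\setminus B)$. Let $\phi\colon\RR^n\to\RR_+$, and suppose that,
for some finite constants $0<m_1\leq m_2$, $0<c_1\leq c_2$ and $k$:
\begin{enumerate}
\item[(i)] $m_1\lambda\leq\mu\leq m_2\lambda$ on $B$;
\item[(ii)] $c_1d^2\leq\phi\leq c_2d^2$ on $\RR^n$ (so $\phi$ vanishes outside $B$);
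\item[(iii)] $\phi$ is $k$-Lipschitz.
\end{enumerate}
Then, with $a:=\norm{\phi\cdot\nu}_1/\norm{\phi\cdot\mu}_1$,
\begin{equation}\label{eqn:localisation}
W_2(a\phi\cdot\mu,\phi\cdot\nu)\leq
12\,n^{1/2}\,\frac{c_2m_2}{c_1m_1}\,k\,c_1^{-1/2}\,W_2(\mu,\nu).
\end{equation}
\end{theorem}

\begin{remark}
The theorem of \cite{Peyre} (arXiv version) has the same hypotheses, with
$(2^{11}n)^{1/2}(c_2m_2/c_1m_1)^{3/2}$ in place of $12\,n^{1/2}\,c_2m_2/c_1m_1$. It
follows from \eqref{eqn:localisation}, because $12^2<2^{11}$ and $c_2m_2\geq c_1m_1$.
\end{remark}

\subsection{Proof of the main theorem}\label{sec:proof}

By homogeneity,%
\footnote{Dilating space by a factor $t$ multiplies both distances by $t$ and leaves
$c_2/c_1$, $m_2/m_1$ and $kc_1^{-1/2}$ unchanged. Multiplying $\phi$, or both $\mu$
and $\nu$, by $t$ multiplies each side of \eqref{eqn:localisation} by $t^{1/2}$.
Whether $B$ is open or closed is irrelevant, as $\phi=0$ on $\partial B$.}
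we may assume that $B$ is the open unit ball and that $c_1=m_1=1$; we then write
$c:=c_2$ and $m:=m_2$. Note that $\phi\leq c$, and that $k\geq1$ since
$\phi(0)\geq1$. Put
\[
\hat\mu:=\phi\cdot\mu,\quad \hat\nu:=\phi\cdot\nu,\quad M:=\norm{\hat\mu}_1,\quad
W:=W_2(a\hat\mu,\hat\nu),\quad A:=n^{1/2}cmk.
\]
Fix any plan $\gamma$ from $\mu$ to $\nu$ of finite cost $w^2$ (if there is none,
there is nothing to prove). It suffices to show that $W\leq12Aw$.

As $d$ is $1$-Lipschitz, the triangle inequality in $L^2(\gamma)$ shows that
$\norm{d}_{L^2(\mu)}$ and $\norm{d}_{L^2(\nu)}$ differ by at most $w$. By (ii), it
follows that $a$ is finite and that
\begin{equation}\label{eqn:mass}
M^{1/2}\leq c^{1/2}\bigl((aM)^{1/2}+w\bigr).
\end{equation}
If $a=0$ then $W=0$. Otherwise, let $f,g$ be given by
Proposition~\ref{pro:potentials} for $\alpha=a\hat\mu$ and $\beta=\hat\nu$, and set
them to zero outside $B$. We shall bound in turn \stepone~$W$ in terms of $f$,
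\steptwo~$f$ in terms of $\nabla f$, and \stepthree~$\nabla f$ in terms of $W$.

\medskip
\noindent\emph{Step \stepone.} For all $x,y\in\RR^n$,
\begin{equation}\label{eqn:pointwise}
g(y)\phi(y)-f(x)\phi(x)\leq k\,\abs{f(x)}\,\abs{x-y}+4c\,\abs{x-y}^2.
\end{equation}
Indeed, if $x\in B$, then by (a) the left-hand side is at most
$f(x)\bigl(\phi(y)-\phi(x)\bigr)+\abs{x-y}^2\phi(y)$. If $x\notin B$, it is at most
$4\phi(y)\leq4c\,d(y)^2\leq4c\,\abs{x-y}^2$. Now integrate \eqref{eqn:pointwise}
against $\gamma$. By (b), the left-hand side gives
$\int g\dx{\hat\nu}-\int f\dx{\hat\mu}=W^2$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eqn:one}
W^2\leq k\,\norm{f}_{L^2(\mu)}\,w+4cw^2.
\end{equation}

\medskip
\noindent\emph{Step \steptwo.} This is the following weighted Poincar\'e inequality,
which we prove in \S~\ref{sec:lemma}.

\begin{lemma}\label{lem:Poincare}
If $f$ is Lipschitz on $B$, zero outside $B$, and $\int f\dx{\hat\mu}=0$, then
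\begin{equation}\label{eqn:two}
\norm{f}_{L^2(\mu)}\leq5\,m\,(nc)^{1/2}\,\norm{\nabla f}_{L^2(\hat\mu)}.
\end{equation}
\end{lemma}

\medskip
\noindent\emph{Step \stepthree.} Write $G:=\norm{\nabla f}_{L^2(\hat\mu)}$. By (c),
$a^{1/2}G=2W$. Since $B$ has diameter $2$, we have $W\leq2(aM)^{1/2}$, and so
$GM^{-1/2}\leq4$. Multiplying \eqref{eqn:mass} by $GM^{-1/2}$ therefore gives
\begin{equation}\label{eqn:three}
G\leq c^{1/2}(2W+4w).
\end{equation}

\medskip
Combining \eqref{eqn:one}, \eqref{eqn:two} and \eqref{eqn:three}, and using
$1\leq c\leq A$, we get
\[
W^2\leq5A(2W+4w)w+4cw^2\leq10AWw+24A^2w^2.
\]
This reads $(W-12Aw)(W+2Aw)\leq0$, whence $W\leq12Aw$. \qed

\subsection{Proof of Lemma~\ref{lem:Poincare}}\label{sec:lemma}

We use the Poincar\'e inequality on the sphere \cite[\S~4.8]{BGL}: if $\sigma$ is the
uniform probability measure on the unit sphere $\sphere{N}\subset\RR^{N+1}$, $N\geq2$,
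then for every Lipschitz $F\colon\sphere{N}\to\RR$,
\begin{equation}\label{eqn:sphere}
\Var_\sigma(F)\leq\frac1N\int\abs{\nabla F}^2\dx{\sigma}.
\end{equation}
We transfer it to the ball, a standard idea (see for instance \cite{SjogrenSzarek});
change the measure as Holley and Stroock do \cite{HolleyStroock}; and remove the
weight from the left-hand side by a Hardy inequality, in the spirit of Boas and
Straube \cite{BoasStraube}.

\begin{proof}[Proof of the lemma]
Let $\norm{\cdot}$ be the norm of $L^2(B,\lambda)$, and let $s(x):=1-\abs{x}^2$.
On $B$ we have $d\leq s\leq2d$, so that
\begin{equation}\label{eqn:comparison}
\tfrac14\,s^2\cdot\lambda\leq\hat\mu\leq cm\,s^2\cdot\lambda.
\end{equation}

Let $p\colon\sphere{n+5}\to\bar B$ be the projection onto the first $n$ coordinates.
The image of $\sigma$ under $p$ is proportional to $s^2\cdot\lambda$.%
\footnote{By the coarea formula: the fibre over $x$ is a $5$-dimensional sphere of
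radius $s(x)^{1/2}$, and the Jacobian of $p$ is $s(x)^{1/2}$, so the density is
proportional to $s^{5/2}/s^{1/2}$.}
Since $p$ is $1$-Lipschitz, \eqref{eqn:sphere} applied to $f\circ p$ provides a
constant $t$ such that $\norm{s(f-t)}^2\leq\norm{s\nabla f}^2/(n+5)$. As $f$ is
centred for $\hat\mu$, we deduce from \eqref{eqn:comparison} that
\begin{equation}\label{eqn:bulk}
\tfrac14\norm{sf}^2\leq\int f^2\dx{\hat\mu}\leq\int(f-t)^2\dx{\hat\mu}
\leq\frac{cm}{n+5}\,\norm{s\nabla f}^2.
\end{equation}

Next, the Lipschitz vector field $f^2s\,x$ vanishes on $\partial B$, so its
divergence has integral zero over $B$. Since $\diver(s\,x)=(n+2)s-2$, this means that
\[
\norm{f}^2=\int_B f\,\Bigl(\frac{n+2}{2}\,sf+s\,x\cdot\nabla f\Bigr)\dx{\lambda}.
\]
By the Cauchy--Schwarz inequality, and then \eqref{eqn:bulk},
\[
\norm{f}\leq\frac{n+2}{2}\,\norm{sf}+\norm{s\nabla f}
\leq\Bigl(\frac{(n+2)(cm)^{1/2}}{(n+5)^{1/2}}+1\Bigr)\norm{s\nabla f}
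\leq\frac52\,(ncm)^{1/2}\,\norm{s\nabla f},
\]
where the last step uses $(n+2)^2\leq\frac32n(n+5)$ and $ncm\geq1$. Finally,
$\norm{f}_{L^2(\mu)}\leq m^{1/2}\norm{f}$ by (i), and
$\norm{s\nabla f}\leq2\norm{\nabla f}_{L^2(\hat\mu)}$ by \eqref{eqn:comparison}.
This gives \eqref{eqn:two}.
\end{proof}

\begin{remark}
The sharp constant in \eqref{eqn:sphere} is only a convenience; the following
well-known elementary argument would do. Take $X,Y$ independent with law $\sigma$,
and let $Z_\theta$ run at unit speed along the great circle from $Z_0=X$ towards $Y$.
For each $\theta$, $(Z_\theta,Z_\theta')$ is a uniformly distributed orthonormal
pair. So, for smooth $F$ (and then for Lipschitz $F$, by approximation),
\[
2\Var_\sigma(F)=\mathbb{E}\bigl(F(Y)-F(X)\bigr)^2
\leq\pi\int_0^\pi\mathbb{E}\bigl(\nabla F(Z_\theta)\cdot Z_\theta'\bigr)^2\dx{\theta}
=\frac{\pi^2}{N}\int\abs{\nabla F}^2\dx{\sigma}.
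\]
Using this instead of \eqref{eqn:sphere} turns $5$ into $8$ in \eqref{eqn:two} and
$12$ into $18$ in \eqref{eqn:localisation}, which still implies the bound of
\cite{Peyre}.
\end{remark}

\end{document}
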